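\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Localized Solutions in Kurzweil's 0-1 Law]{Localized Solutions in Kurzweil's 0-1 Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be irrational and let $\psi$ be positive and non-increasing. Fuchs and Kim found a series which diverges exactly when $\|n\theta-s\|<\psi(n)$ has infinitely many solutions for almost all $s$. We determine how far apart the solutions lie. Measured by the partial sums of that series, the gaps are at most logarithmic. When the $n$-th term of the series is at most a small multiple of $1/n$, we give a necessary and sufficient condition for every window $(N,g(N)]$ with $N$ large to contain a solution. Without this restriction the corresponding 0-1 law is false. The criterion is proved for systems of linear forms, with no Diophantine assumption on the matrix, and for Hausdorff measures as well as Lebesgue measure.
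\end{abstract}

\maketitle

\section{Introduction and Results}

We study the solutions $n\in\N$ of the inequality
\begin{equation}\label{ineq}
\|n\theta-s\|<\psi(n).
\end{equation}
The irrational number $\theta$ is fixed, $\|\cdot\|$ is the distance to $\Z$, and $\psi$ always denotes a positive, non-increasing sequence. For a Lebesgue typical $s$ one can ask (i) whether there are infinitely many solutions, and (ii) how long one has to wait for the next one.

The first question has a complete answer. Kurzweil \cite{Ku} proved that it obeys a 0-1 law, and that the divergence of $\sum\psi(n)$ is the criterion for all $\psi$ precisely when $\theta$ is badly approximable. After further work by Tseng \cite{Ts} and Kim \cite{Kim}, the general case was settled by Fuchs and Kim. Let $p_k/q_k$ be the convergents of $\theta$, let $\delta_k=\|q_k\theta\|$, and put
\[
h(n)=\min(\psi(n),\delta_k)\quad(q_k\le n<q_{k+1}),\qquad H(N)=\sum_{n\le N}h(n).
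\]

\begin{theorem}[Fuchs and Kim \cite{FK}]\label{thm-FK}
Inequality \eqref{ineq} has infinitely many solutions for almost all $s$ if and only if $\sum_n h(n)=\infty$.
\end{theorem}

Kim and Neckrasov \cite{KN1} recently obtained such a criterion for arbitrary matrices under a regularity condition on $\psi$, and they treated uniform approximation in \cite{KN2}. The dimension of the set of $s$ with infinitely many solutions was found in \cite{KRW}. For dimension estimates on the complement, see \cite{BKLR,KKL}.

Less is known about the second question. Let $n_1<n_2<\cdots$ be the solutions of \eqref{ineq}. The variance estimate in \cite{FK} gives $H(n_{j+1})-H(n_j)\le H(n_j)^{1/2+o(1)}$. Chaika and Constantine \cite{CC} counted the solutions asymptotically under additional assumptions on $\theta$ and $\psi$. We are not aware of any earlier sharp result on the gaps.

Our first theorem replaces the square root by a logarithm. The sharp constant involves a refinement of $h$. For $q_k\le n<q_{k+1}$ let
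\[
h^*(n)=\min\Big(2\psi(n),\ \min_{1\le i<n/q_k}\big(i\delta_k+\psi(n)-\psi(n-iq_k)\big)^+\Big),\qquad H^*(N)=\sum_{n\le N}h^*(n),
\]
where $x^+=\max(x,0)$ and an empty minimum is ignored. Note that $h^*(n)\le 2h(n)$ for $n\ne q_k$.

\begin{theorem}\label{thm-gaps}
There is an absolute constant $C$ such that, for every $\theta$ and $\psi$ with $\sum_nh(n)=\infty$ and for almost all $s$, the sequence of solutions is infinite and
\[
\limsup_{j\to\infty}\frac{H(n_{j+1})-H(n_j)}{\log H(n_j)}\le C.
\]
If moreover $nh(n)\to0$, then for almost all $s$
\[
\limsup_{j\to\infty}\frac{H^*(n_{j+1})-H^*(n_j)}{\log H(n_j)}=1.
\]
\end{theorem}

Behind this lies an exact criterion. Throughout, $g:\N\to\N$ is non-decreasing with $g(N)\ge N$. Consider the following strengthening of ``infinitely many solutions'':
\begin{equation}\label{loc}
\text{for all large $N$, inequality \eqref{ineq} has a solution with $N<n\le g(N)$.}
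\end{equation}
Let $u(M,N)$ be the measure of the set of $s\in\R/\Z$ having no solution with $M<n\le N$.

\begin{theorem}\label{thm-circle}
There is an absolute constant $\varepsilon_1>0$ such that the following holds whenever $\limsup nh(n)<\varepsilon_1$. Property \eqref{loc} holds for almost all $s$ if
\begin{equation}\label{crit1}
\sum_{N}h(N)=\infty\qquad\text{and}\qquad\sum_Nh(N)\,u(N,g(N))<\infty,
\end{equation}
and it holds for almost no $s$ otherwise.

If the first series diverges and $nh(n)=O((\log H(n))^{-3})$, then the second condition is equivalent to
\begin{equation}\label{crit2}
\sum_Nh(N)\exp\Big(-\sum_{N<n\le g(N)}h^*(n)\Big)<\infty.
\end{equation}
\end{theorem}

The sequence $h$ is non-increasing and always satisfies $nh(n)\le1$. In particular, $nh(n)\to0$ whenever $\sum h(n)<\infty$, so Theorem \ref{thm-circle} covers the whole borderline of Theorem \ref{thm-FK}. The bound needed for \eqref{crit2} holds for every $\theta$ if $n\psi(n)=O((\log\log n)^{-3})$. The hypothesis on $\limsup nh(n)$ cannot be omitted: without it, \eqref{loc} may hold on a set which is neither null nor conull (Proposition \ref{counter}).

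Both theorems will be deduced from a result on linear forms, which also measures the set where \eqref{loc} fails. Let $|\cdot|$ be the maximum norm, $\|\cdot\|$ the distance to the nearest integer vector, and $\mu$ the Lebesgue measure on $X=\R^d/\Z^d$. Let $\Theta$ be a real $d\times m$ matrix which is \emph{irrational}, meaning that $\Theta^T\xi\notin\Z^m$ for all non-zero $\xi\in\Z^d$. Let $\cN$ be either $\N^m$ or $\Z^m$. Put
\[
F(M,N)=\{s\in X:\ \|\Theta n-s\|\ge\psi(|n|)\text{ for all $n\in\cN$ with }M<|n|\le N\},
\]
\[
u(M,N)=\mu(F(M,N)),\qquad E(\psi,g)=\limsup_{N\to\infty}F(N,g(N)).
\]
The continued fraction is replaced by the counting function
\[
D(t,r)=\#\{\xi\in\Z^d:\ r|\xi|\le1,\ t\|\Theta^T\xi\|\le1\}.
\]
Call a sequence of positive integers $t_i$ \emph{sparse} if $t_{i+1}\ge2t_i$ and $\psi(t_{i+1})\le\psi(t_i)/2$. For a bounded interval $I$, let $S(I)$ be the largest value of $\sum_i1/D(t_i,\psi(t_i))$ over sparse sequences in $I$, and write $S(N)=S([1,N])$. A \emph{dimension function} is a continuous, non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$, and $\cH^f$ is the associated Hausdorff measure. The main theorem is the following.

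\begin{theorem}\label{main}
There is $\varepsilon_0=\varepsilon_0(d,m)>0$ with the following property. Suppose that $D(t,\psi(t))\ge1/\varepsilon_0$ for all large $t$. Then, for all large $M\le N$,
\begin{equation}\label{clockS}
1+\log\frac1{u(M,N)}\asymp1+S(N)-S(M),
\end{equation}
with constants depending only on $d$ and $m$. Let $f$ be a dimension function such that $\varphi(r)=f(r)/r^d$ is non-increasing. Then $\cH^f(E(\psi,g))=0$ if $S(N)\to\infty$ and
\begin{equation}\label{series}
\sum_N\big(S(N)-S(N-1)\big)\min_{N\le t\le g(N)}\varphi(\psi(t))\,u(N,t)<\infty.
\end{equation}
In all other cases $\cH^f(E(\psi,g))=\cH^f(X)$.
\end{theorem}

By Lemma \ref{count} below, $1/D(t,r)\ll t^mr^d$. So the hypothesis holds for every irrational $\Theta$ once $t^m\psi(t)^d$ is small enough.

The criterion has the shape of the Erd\H os--R\'ev\'esz test for long runs in coin tossing \cite{ER}. To prove it we must control the exponentially small numbers $u(M,N)$ up to a bounded factor. We do this by an induction modelled on the Lov\'asz local lemma, which Peres and Schlag \cite{PS} applied to lacunary sequences. The use of good approximations to the transposed matrix is classical \cite{Ca,BL}. The Cantor construction in the divergence part follows the pattern of Beresnevich and Velani \cite{BV}.

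The paper is arranged as follows. Section \ref{sec-main} contains the proof of Theorem \ref{main}. In Section \ref{sec-rot} we evaluate $u(M,N)$ for rotations and deduce Theorems \ref{thm-gaps} and \ref{thm-circle}. Section \ref{sec-ex} contains a worked example and the counterexample mentioned above.

\section{Proof of the Main Theorem}\label{sec-main}

In this section, implied constants depend only on $d$ and $m$. We fix $0<\varepsilon\le\varepsilon_0$ and an integer $N_0\ge4$ such that
\begin{equation}\label{small}
D(t,\psi(t))\ge1/\varepsilon\qquad\text{for all integers }t\ge N_0.
\end{equation}
The constant $\varepsilon_0$ will be decreased finitely many times. We write $B(x,r)$ for an open ball in $X$, $\be_i$ for the unit vectors, and $\one=(1,\dots,1)$. Put
\[
G(t,r)=\bigcup_{n\in\cN,\ |n|\le t}B(\Theta n,r),\qquad w_\xi(t,r)=\max\big(r|\xi|,\,t\|\Theta^T\xi\|\big).
\]
For $\xi\in\Z^d$ we have
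\begin{equation}\label{slab}
\|\xi\cdot(\Theta n+x)\|\le(d+m)\,w_\xi(t,r)\qquad(n\in\Z^m,\ |n|\le t,\ |x|\le r).
\end{equation}
In particular, $\mu(G(t,r))\ll w_\xi(t,r)$ if $\xi\ne0$.

\subsection{Division into Blocks.}
The first lemma is essentially known. Part (b) is a dual form of the one-scale estimate in \cite{KN1}, and part (c) is Khintchine's transference theorem \cite[Chapter V]{Ca}.

\begin{lemma}\label{count}
Let $t\ge1$, $K\ge1$ and $r>0$.
\begin{itemize}
\item[(a)] $D(t/K,r/K)\ll K^{d+m}D(t,r)$.
\item[(b)] $\mu(G(t,r))\asymp1/D(t,r)$.
\item[(c)] If $D(t,r)=1$, then every point of $X$ has the form $\Theta n+x$ with $n\in\Z^m$, $|n|\le C_1t$ and $|x|\le C_1r$. Here $C_1=C_1(d,m)\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=D(t,r)$ and $v(\xi)=(r\xi,t\langle\Theta^T\xi\rangle)\in\R^{d+m}$, where $\langle\cdot\rangle$ is the representative in $(-\frac12,\frac12]^m$. By taking differences we see that a cube of side $1$ contains $v(\xi)$ for at most $D$ vectors $\xi$. This gives (a).

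Let $c=1/(6(d+m))$, and sum $e^{2\pi i\xi\cdot s}$ over the vectors $\xi$ counted by $D$. By \eqref{slab}, the sum has real part at least $D/2$ on $\{\Theta n+x:|n|\le ct,\ |x|\le cr\}$. By Parseval's identity this set has measure at most $4/D$. Since $O(1)$ of its translates cover $G(t,r)$, the upper bound in (b) follows.

Next let $\Phi$ be the density of $\Theta n+x$, where $n$ and $x$ are independent and uniform in $\{1,\dots,\lfloor t\rfloor\}^m$ and $(-r,r)^d$. Then $|\widehat\Phi(\xi)|\le\prod_i\min(1,1/|v_i(\xi)|)$. Summing over unit cubes gives $\sum|\widehat\Phi(\xi)|^2\ll D$. As $\Phi$ vanishes outside $G(t,r)$, the Cauchy--Schwarz inequality gives the lower bound in (b).

If $D=1$, form $\Phi$ with $(Kt,Kr)$ in place of $(t,r)$. Then $|\widehat\Phi(\xi)|\le1/K$ for $\xi\ne0$, so $\sum_{\xi\ne0}|\widehat\Phi(\xi)|^3\ll1/K$. For a large constant $K$, the continuous function $\Phi*\Phi*\Phi$ is therefore everywhere positive. This proves (c).
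\end{proof}

Put $r_\nu=\psi(N_\nu)$, and let $N_{\nu+1}$ be the least positive integer with $D(N_{\nu+1},r_\nu)=1$. It exists because $\Theta$ is irrational. Both $D(N_\nu,r_\nu)$ and $D(N_{\nu+1},r_{\nu+1})$ are at least $1/\varepsilon$. Hence Lemma \ref{count}(a) gives
\begin{equation}\label{lac}
N_{\nu+1}\ge\Lambda N_\nu,\qquad r_{\nu+1}\le r_\nu/\Lambda,\qquad\text{where }\Lambda\asymp\varepsilon^{-1/(d+m)}.
\end{equation}
We may assume $\Lambda\ge16$. The integer interval $J_\nu=[N_\nu,N_{\nu+1})$ is called a \emph{block}. By the minimality of $N_{\nu+1}$ there is $\xi_\nu\ne0$ with
\begin{equation}\label{xi}
w_{\xi_\nu}(t,r_\nu)\le1\qquad(t\in J_\nu).
\end{equation}
Define
\[
W_\nu=\bigcup_{t\in J_\nu}G(t,\psi(t))=\bigcup_{n\in\cN,\ |n|<N_{\nu+1}}B\big(\Theta n,\psi(\max(|n|,N_\nu))\big),
\]
and let $P_\nu=\mu(W_\nu)$ and $\eta=\sup_\nu P_\nu$.

\begin{lemma}\label{block}
We have $P_\nu\asymp S(J_\nu)\ll\varepsilon\log(1/\varepsilon)$. In particular, $\eta\ll1/\Lambda$.
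\end{lemma}

\begin{proof}
For $t\in J_\nu$ write $G_t=G(t,\psi(t))$ and $w(t)=w_{\xi_\nu}(t,\psi(t))\le1$. Along a sparse sequence, one of the two terms defining $w$ at least doubles at each step, and the other at least halves. So each interval $(x/2,x]$ contains $w(t_i)$ for at most two $i$. Since $1/D(t,\psi(t))\ll\min(\varepsilon,w(t))$, we get $S(J_\nu)\ll\varepsilon\log(1/\varepsilon)$.

Let $\gamma=1/(12(d+m))$ and $G'=\{\Theta n+x:0\le n_i\le\gamma t,\ |x|\le\gamma\psi(t)\}$. Then $\mu(G')\gg\mu(G_t)$, because $O(1)$ translates of $G'$ cover $G_t$. One of the vectors $z=\frac12\psi(t)\be_i$ or $z=\lfloor t/2\rfloor\Theta\be_i$ satisfies $\|\xi_\nu\cdot z\|\ge w(t)/3$. Both $\Theta\one+G'$ and $\Theta\one+z+G'$ lie in $G_t$. By \eqref{slab}, one of them lies in
\[
\{s:\ w(t)/12\le\|\xi_\nu\cdot s\|\le(d+m)w(t)\}.
\]
These sets have bounded overlap along a sparse sequence. Thus $P_\nu\gg S(J_\nu)$.

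For the reverse bound let $t_1=N_\nu$, and let $t_{i+1}$ be the least $t\ge2t_i$ with $\psi(t)\le\psi(t_i)/2$. For $t_i\in J_\nu$ put $t_i'=\min(t_{i+1},N_{\nu+1})-1$. Either $t_i'<2t_i$ or $\psi(t_i')>\psi(t_i)/2$. Hence
\[
G_t\subseteq G(2t_i,\psi(t_i))\cup G(t_i',2\psi(t_i'))\qquad(t_i\le t\le t_i').
\]
The sequences $(t_i)$, $(t'_{2i})$ and $(t'_{2i+1})$ are sparse, so Lemma \ref{count} gives $P_\nu\ll S(J_\nu)$.
\end{proof}

\subsection{The Measure of the Uncovered Set.}
For $\nu\ge0$ define subsets of $X$ by
\[
B_\nu=\{x:\|x\|\le C_1r_\nu\},\qquad\Gamma_\nu=\{\Theta n:n\in\Z^m,\ |n|\le C_1N_{\nu+1}\}.
\]
For $\nu<0$ let $B_\nu=X$ and $\Gamma_\nu=\{0\}$. These sets are symmetric. By Lemma \ref{count}(c) and \eqref{lac},
\[
B_\nu+\Gamma_\nu=X,\qquad\Gamma_\nu+\Gamma_\nu\subseteq\Gamma_{\nu+1},\qquad B_\nu+B_\nu\subseteq B_{\nu-1}.
\]
Write $Y\ominus Z=\{s:s+Z\subseteq Y\}$. Let $\partial_{a,b}Y$ be the set of $s$ such that $s+\Gamma_a+B_b$ meets both $Y$ and its complement. We only apply these operations to finite Boolean combinations of boxes, so all sets that occur are measurable.

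\begin{lemma}\label{cut}
For all such sets $Y,Y'$ and all $\nu$,
\[
\mu(Y\ominus B_\nu)\,\mu(Y'\ominus\Gamma_\nu)\le\mu(Y\cap Y')\le\mu(Y+B_\nu)\,\mu(Y'+\Gamma_\nu).
\]
\end{lemma}

\begin{proof}
Write $z\in X$ as $x+y$ with $x\in B_\nu$ and $y\in\Gamma_\nu$. Then
\[
(Y\ominus B_\nu)\cap\big((Y'\ominus\Gamma_\nu)+z\big)\subseteq(Y\cap Y')+x\subseteq(Y+B_\nu)\cap(Y'+\Gamma_\nu+z).
\]
Take measures and integrate over $z$.
\end{proof}

We refer to an application of this lemma as a \emph{cut at $\nu$}. It is useful because $W_j$ is nearly invariant under early orbit points and under small translations.

\begin{lemma}\label{inv}
For $j\ge0$ and $a<j<b$ we have $\mu(\partial_{a,b}W_j)\ll(\Lambda^{a+1-j}+\Lambda^{j+1-b})P_j$. In particular, $\mu(W_j+\Gamma_{j-1}+B_{j+1})\ll P_j$.
\end{lemma}

\begin{proof}
If $V$ is a finite union of balls, let $V^\lambda$ be obtained by multiplying all radii by $\lambda$. We use the standard inequality
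\begin{equation}\label{dil}
\mu(V^\lambda)\le\lambda^d\mu(V)\qquad(\lambda\ge1).
\end{equation}
For $d=1$ it follows by dilating each component of $V$. In general one dilates one coordinate at a time and applies Fubini's theorem.

Let $N=N_j$ and $Z=\{\Theta n+x:|n|\le\delta N,\ |x|\le\delta r_{j+1}\}$. By \eqref{lac} it suffices to show that
\[
\mu(W_j+Z)-\mu(W_j\ominus Z)\ll\delta P_j\qquad(0<\delta\le C_1).
\]
We may assume $\delta\le1/(16m)$, since for larger $\delta$ the set $Z$ is covered by $O(1)$ translates of the set corresponding to $\delta=1/(16m)$.

For $n\in\Z^m$ let $\Psi(n)=\psi(\max(N,n_1,\dots,n_m))$ if all $n_i<N_{j+1}$, and $\Psi(n)=0$ otherwise. This function is non-increasing in each coordinate, and its non-zero values are at least $r_{j+1}$. For $c\in\Z^m$ put $V(c)=\bigcup_{n\ge c}B(\Theta n,\Psi(n))$, the inequality being coordinatewise. If $\cN=\N^m$, then $W_j=V(\one)$. If $\cN=\Z^m$, then $W_j$ is the union of the $2^m$ sets $V(0)$ obtained by changing signs of columns of $\Theta$. So it is enough to treat $W=V(c_0)$ with $c_0\in\{0,\one\}$.

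Fix $i$, and let $L(c)$ be the union of those balls of $V(c)$ with $n_i=c_i$. Put
\[
\Delta(c)=\mu(V(c))-\mu(V(c+\be_i))=\mu\big(L(c)\setminus V(c+\be_i)\big).
\]
If $c_i<N$, then $L(c+\be_i)=L(c)+\Theta\be_i$ and $V(c+2\be_i)\subseteq V(c+\be_i)+\Theta\be_i$. Therefore $\Delta(c+\be_i)\ge\Delta(c)$. It follows that $\Delta(c)\le2\mu(V(c))/N$ when $c_i\le N/2$. Let $l=\lfloor\delta N\rfloor$. Applying this bound $4lm$ times, we obtain
\[
\mu(V(c_0+2l\one))\ge(1-8m\delta)\,\mu(V(c_0-2l\one)).
\]
The set $W$ lies between these two sets. Finally, the monotonicity of $\Psi$ gives
\[
V(c_0+2l\one)^{1-\delta}-l\Theta\one\subseteq W\ominus Z,\qquad W+Z\subseteq V(c_0-2l\one)^{1+\delta}+l\Theta\one,
\]
and \eqref{dil} finishes the proof.
\end{proof}

For $a\ge0$ let $U[a,b]=X\setminus\bigcup_{a\le\nu\le b}W_\nu$ and $u[a,b]=\mu(U[a,b])$. If $b<a$, then $U[a,b]=X$. The key point is that $U[a,b]$ is nearly invariant \emph{relative to its own measure}, however small that measure is.

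\begin{lemma}\label{key}
For $0\le a\le b$ and $\tau\in\{2,3\}$,
\begin{itemize}
\item[(i)] $u[a,b]\ge\frac12\max(u[a+1,b],u[a,b-1])$;
\item[(ii)] $\mu(\partial_{a-\tau,b+\tau}U[a,b])\le\frac12\Lambda^{2-\tau}u[a,b]$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements are trivial for empty intervals, and we use induction on $b-a$. Note that (ii) implies
\begin{equation}\label{fat}
\mu\big(U[a,b]+\Gamma_{a-2}+B_{b+2}\big)\le2u[a,b],\qquad\mu\big(U[a,b]\ominus(\Gamma_{a-2}+B_{b+2})\big)\ge\tfrac12u[a,b].
\end{equation}
By cuts at $b-1$ and $a+1$, Lemma \ref{inv} and the induction hypothesis,
\begin{align*}
\mu(U[a,b-1]\cap W_b)&\le\mu(U[a,b-3]+B_{b-1})\,\mu(W_b+\Gamma_{b-1})\ll\eta\,u[a,b-1],\\
\mu(W_a\cap U[a+1,b])&\le\mu(W_a+B_{a+1})\,\mu(U[a+3,b]+\Gamma_{a+1})\ll\eta\,u[a+1,b].
\end{align*}
For small $\varepsilon_0$ this proves (i).

Let $Z=\Gamma_{a-\tau}+B_{b+\tau}$. The set in (ii) is covered by the sets
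\[
K_j=(U[a,b]+Z)\cap\partial_{a-\tau,b+\tau}W_j\qquad(a\le j\le b).
\]
Put $l=\tau+\min(j-a,b-j)$, so that $K_j\subseteq\partial_{j-l,j+l}W_j$. If $j-a\le b-j$, a cut at $j+l$ gives
\[
\mu(K_j)\le\mu(\partial_{j-l,j+l-1}W_j)\,\mu\big(U[j+l+3,b]+\Gamma_{j+l+1}+B_{b+2}\big).
\]
Otherwise, a cut at $j-l$ gives
\[
\mu(K_j)\le\mu\big(U[a,j-l-3]+\Gamma_{a-2}+B_{j-l-1}\big)\,\mu(\partial_{j-l+1,j+l}W_j).
\]
In both cases the new interval is shorter than $[a,b]$ and arises from it by deleting at most $2l+1$ indices at one end. So \eqref{fat} for that interval, together with (i) and Lemma \ref{inv}, yields $\mu(K_j)\ll\eta\Lambda^{2-l}4^lu[a,b]$. Each $l\ge\tau$ occurs at most twice, and $\Lambda\ge16$. The sum over $j$ is therefore $O(\eta\Lambda^{2-\tau}u[a,b])$. The implied constants do not depend on $a$ and $b$, so (ii) follows for small $\varepsilon_0$.
\end{proof}

From now on we use Lemma \ref{key}(i) and \eqref{fat} freely. For $\nu\ge1$ put $Y_\nu=W_\nu\setminus W_{\nu-1}$.

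\begin{lemma}\label{prod}
Let $0\le a\le j\le b$ and $P=\sum_{\nu=a}^bP_\nu$. Then $u[a,b]\asymp u[a,j]\,u[j+1,b]$, and
\begin{equation}\label{asym}
\log\frac1{u[a,b]}=\sum_{a<\nu\le b}\mu(Y_\nu)+O(1+P/\Lambda),\qquad1+\log\frac1{u[a,b]}\asymp1+P.
\end{equation}
\end{lemma}

\begin{proof}
A cut at $i+1$ followed by a cut at $i-1$ gives, for any $Y$,
\begin{equation}\label{triple}
\begin{split}
\mu(U[a,i-4]\cap W_i\cap Y)&\le\mu(U[a,i-4]+B_{i-2})\,\mu(W_i+\Gamma_{i-1}+B_{i+1})\,\mu(Y+\Gamma_{i+1})\\
&\ll\eta\,u[a,i-4]\,\mu(Y+\Gamma_{i+1}).
\end{split}
\end{equation}
Let $v=u[a,j-2]\,u[j+2,b]$, so that $v\asymp u[a,j]\,u[j+1,b]$. A cut at $j$ shows that $U[a,j-2]\cap U[j+2,b]$ has measure between $v/4$ and $4v$. We obtain $U[a,b]$ from this set by removing at most three sets $W_i$, with $|i-j|\le1$. By \eqref{triple} with $Y=U[i+3,b]$, each removal costs $O(\eta v)$. This proves the first claim.

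Now let $a<\nu\le b$, $U'=U[a,\nu-6]$ and $e_\nu=(P_{\nu-1}+P_\nu)/\Lambda$. Lemma \ref{inv} gives $\mu(\partial_{\nu-3,\nu+2}Y_\nu)\ll e_\nu$. By a cut at $\nu-3$ and Lemma \ref{key}(ii) with $\tau=3$,
\[
\mu(U'\cap Y_\nu)=\mu(U')\big(\mu(Y_\nu)+O(e_\nu)\big).
\]
The set $U[a,\nu-1]\cap W_\nu$ arises from $U'\cap Y_\nu$ by removing the sets $W_i$ with $\max(a,\nu-5)\le i\le\nu-2$. By \eqref{triple} with $Y=W_\nu$, this costs $O(\eta P_\nu\mu(U'))$. By \eqref{triple} with $Y=X$, we also have $u[a,i]=(1+O(\eta))u[a,i-1]$ for all $i$, and hence $u[a,\nu-1]=(1+O(\eta))\mu(U')$. Since $\eta\ll1/\Lambda$, it follows that
\[
\frac{u[a,\nu]}{u[a,\nu-1]}=1-\mu(Y_\nu)+O(e_\nu).
\]
Taking logarithms and summing gives the first formula in \eqref{asym}.

For $\nu\ge2$ we have $W_\nu\subseteq Y_\nu\cup Y_{\nu-1}\cup(W_{\nu-2}\cap W_\nu)$. A cut at $\nu-1$ shows that the last set has measure $O(\eta P_\nu)$. Thus $\mu(Y_\nu)\le P_\nu\le2\mu(Y_\nu)+2\mu(Y_{\nu-1})$, and the second formula follows for small $\varepsilon_0$.
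\end{proof}

We now return to the sets $F(M,N)$.

\begin{lemma}\label{compare}
Let $M\le N$ with $M\in J_a$ and $N\in J_b$. Then $U[a,b]\subseteq F(M,N)$ and $\mu(F(M,N)+B_b)\ll u[a,b]$. In particular, $u(M,N)\asymp u[a,b]$.
\end{lemma}

\begin{proof}
The inclusion is clear. If $a<c<b$, then $F(M,N)\cap W_c\subseteq G(M,r_c)$. Considering, for a given point, the largest such $c$ for which it lies in $W_c$, we get
\[
F(M,N)\subseteq U[a+1,b-1]\cup\bigcup_{a<c<b}\big(G(M,r_c)\cap U[c+1,b-1]\big).
\]
Add $B_b$ to each of these sets. The first then has measure at most $2u[a+1,b-2]\ll u[a,b]$. By a cut at $c$, the set with index $c$ has measure at most
\[
\mu(G(M,3C_1r_c))\,\mu\big(U[c+2,b-2]+\Gamma_c+B_b\big)\ll\mu(G(M,r_c))\,2^{c-a}u[a,b].
\]
Let $\nu=\lceil(a+c)/2\rceil$. By \eqref{lac} and \eqref{xi} we have $w_{\xi_\nu}(M,r_c)\le\Lambda^{1-(c-a)/2}$. Hence $\mu(G(M,r_c))\ll\min(1,\Lambda^{1-(c-a)/2})\ll4^{a-c}$, and we can sum over $c$.
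\end{proof}

The last two lemmas give
\begin{equation}\label{mult}
u(M,N)\asymp u(M,t)\,u(t,N)\qquad(N_0\le M\le t\le N).
\end{equation}
They also give \eqref{clockS}. Indeed, sparse sequences in two consecutive intervals can be joined after deleting one term, so $S(N)-S(M)=S((M,N])+O(1)$. By \eqref{lac}, sparse sequences in blocks of the same parity can be joined without any deletion. So Lemma \ref{block} shows that $1+S((M,N])\asymp1+\sum_{\nu=a}^bP_\nu$, and \eqref{asym} applies.

\subsection{Proof of the Convergence Part.}\label{sec-conv}
In the rest of this section, $H$ denotes any non-decreasing sequence with increments $h(N)=H(N)-H(N-1)\le1$ such that
\begin{equation}\label{clock}
1+\log\frac1{u(M,N)}\asymp1+H(N)-H(M)\qquad(N_0\le M\le N).
\end{equation}
We prove the criterion of Theorem \ref{main} with any such $H$ in place of $S$. As we have just seen, $H=S$ is allowed.

Suppose that $H(N)\to\infty$. After multiplying $f$ by a constant, we may assume that $\varphi\ge1$ on $(0,r_0]$. For large $j$ let $M_j$ be the least integer with $H(M_j)\ge jR$. By \eqref{clock} we can fix the constant $R\ge2$ so that
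\begin{equation}\label{steps}
1\ll u(M_j,M_{j+1})\le2^{-11}.
\end{equation}
Put
\[
\kappa(N)=\min\Big(1,\ \min_{N\le t\le g(N)}\varphi(\psi(t))\,u(N,t)\Big),\qquad\kappa_j=\kappa(M_j).
\]
For $N_0\le N'\le N$ we have $\kappa(N')\gg u(N',N)\kappa(N)$. To see this, let $N'\le t\le g(N')$. If $t\le N$, then $u(N',t)\ge u(N',N)$. If $t>N$, then $t\le g(N)$ and \eqref{mult} applies.

Consequently, $\kappa_{j+1}\ll\kappa(N)\ll\kappa_j$ for $M_j\le N\le M_{j+1}$. So $\sum h(N)\kappa(N)$ and $\sum\kappa_j$ converge together. When they converge, $\kappa(N)\to0$ and the truncation at $1$ is eventually inactive. Thus \emph{condition \eqref{series}, with $H$ in place of $S$, is equivalent to $\sum\kappa_j<\infty$.}

Assume that $\sum\kappa_j<\infty$. For large $j$ we have $\kappa_j=\varphi(\psi(t_j))u(M_j,t_j)$ with $M_j\le t_j\le g(M_j)$, and $t_j>M_{j+1}$ by \eqref{steps}. Hence
\[
F(N,g(N))\subseteq F(M_{j+1},t_j)\qquad(M_j\le N<M_{j+1}).
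\]
Let $r=\psi(t_j)$. By Lemma \ref{compare}, \eqref{mult} and \eqref{steps}, the $r$-neighbourhood of $F(M_{j+1},t_j)$ has measure $O(u(M_j,t_j))$. A maximal $r/2$-separated subset therefore yields a cover of $F(M_{j+1},t_j)$ by $O(r^{-d}u(M_j,t_j))$ sets of diameter at most $r$. The $f$-sum of this cover is $O(\kappa_j)$. Taking these covers for all $j\ge J$ and letting $J\to\infty$, we obtain $\cH^f(E(\psi,g))=0$.

\subsection{Proof of the Divergence Part.}
A set of full Lebesgue measure has $\cH^f$-measure $\cH^f(X)$. Indeed, if $\varphi$ is bounded, then $\cH^f$ is a multiple of $\mu$. Otherwise $\cH^f$ is infinite on every set of positive Lebesgue measure.

If $H$ is bounded, then $\sum P_\nu<\infty$ by \eqref{clock}, Lemma \ref{compare} and \eqref{asym}. By the Borel--Cantelli lemma, almost every $s$ has only finitely many solutions, so $E(\psi,g)$ has full measure.

It remains to treat the case where $H(N)\to\infty$ and $\sum\kappa_j=\infty$. Define $a_j$ and $b_j$ by $M_j\in J_{a_j}$ and $g(M_j)\in J_{b_j}$, and let $u_j=u[a_j,b_j]$. Then $\limsup U[a_j,b_j]\subseteq E(\psi,g)$. These sets may overlap heavily, so we keep only the points whose gap has started recently:
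\[
A_j=U[a_j,b_j]\setminus\big(U[a_{j-1},a_j-5]+B_{a_j-2}\big).
\]

\begin{lemma}\label{Aj}
Let $Q$ be a closed box of positive measure, and let $i<j$ be large in terms of $Q$.
\begin{itemize}
\item[(a)] $\mu(Q\cap A_j)\ge\frac18\mu(Q)u_j$.
\item[(b)] If $b_i<a_j-5$, then $\mu(Q\cap A_i\cap A_j)\le8\mu(Q)u_iu_j$.
\item[(c)] If $b_i\ge a_j-5$, then $A_j$ does not meet $A_i+B_{a_j-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a\le b\le a_j-5$ with $a$ large in terms of $Q$. Cuts at $a_j-2$ and at $a-2$ give
\[
\mu\big(Q\cap(U[a,b]+B_{a_j-2})\cap U[a_j,b_j]\big)\le\mu(Q+B_{a-3})\cdot2u[a,b]\cdot2u_j\le8\mu(Q)\,u[a,b]\,u_j.
\]
This proves (b). By \eqref{steps} we have $u[a_{j-1},a_j-5]\le2^5u[a_{j-1},a_j]\le2^{-6}$. So the displayed bound also shows that the part removed from $Q\cap U[a_j,b_j]$ has measure at most $\frac18\mu(Q)u_j$. A cut at $a_j-2$ gives $\mu(Q\cap U[a_j,b_j])\ge\frac14\mu(Q)u_j$, and (a) follows. In case (c) we have $A_i\subseteq U[a_{j-1},a_j-5]$.
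\end{proof}

Suppose first that $\sum u_j=\infty$. The Kochen--Stone inequality \cite{KS} states that, if $\sum\mu(E_j)=\infty$, then
\[
\mu(\limsup E_j)\ge\limsup_{J\to\infty}\frac{\big(\sum_{j\le J}\mu(E_j)\big)^2}{\sum_{i,j\le J}\mu(E_i\cap E_j)}.
\]
With $E_j=Q\cap A_j$ we get $\mu(Q\cap E(\psi,g))\gg\mu(Q)$ for every box $Q$. By the Lebesgue density theorem, $E(\psi,g)$ has full measure.

From now on suppose that $\sum u_j<\infty$. For $\nu\ge a_j$ we have
\begin{equation}\label{kappa}
\kappa_j\ll\varphi(r_\nu)\,u[a_j,\min(\nu,b_j)].
\end{equation}
This is trivial if $\min(\nu,b_j)=a_j$. Otherwise take $t=N_{\min(\nu,b_j)}$ in the definition of $\kappa_j$. Since $\sum\kappa_j=\infty$, it follows that $\varphi(r)\to\infty$ as $r\to0$.

Call a probability measure \emph{simple} if it has a density which is constant on the cells of a finite rectangular grid.

\begin{lemma}\label{local}
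Let $Q$ be a closed box of positive measure and let $J,K\ge1$. There is a simple measure $\sigma_Q$, with support in $Q\cap\bigcup_{j\ge J}U[a_j,b_j]$, such that every ball $V$ of radius $r\le r_0$ satisfies
\[
\mu(Q)\,\sigma_Q(V)\ll r^d+f(r)/K.
\]
\end{lemma}

\begin{proof}
Increase $J$ so that Lemma \ref{Aj} applies from $J$ on and $\sum_{j\ge J}u_j\le2^{-7}$. The sets $A_j'=(Q\cap A_j)\setminus\bigcup_{J\le i<j}A_i$ are disjoint, and $\mu(A_j')\ge\frac1{16}\mu(Q)u_j$. Choose $J'$ with $K'=\sum_{j=J}^{J'}\kappa_j\ge K$, and put
\[
\sigma_Q=\frac1{K'}\sum_{j=J}^{J'}\kappa_j\frac{\mu|_{A_j'}}{\mu(A_j')}.
\]
This measure is simple. It has the required support because the sets $U[a_j,b_j]$ are closed. It suffices to show that
\[
\sum_{j=J}^{J'}\frac{\kappa_j}{u_j}\,\mu(V\cap A_j')\ll K'r^d+f(r).
\]
Let $r_{\nu+1}<r\le r_\nu$. For $c>\nu$, a cut at $\nu+1$ gives
\begin{equation}\label{ball}
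\mu(V\cap U[c,b])\le\mu(V+B_{\nu+1})\,\mu(U[c+2,b]+\Gamma_c)\ll r^du[c,b].
\end{equation}
We split the indices $j$ into three classes.

The indices with $a_j>\nu$ contribute $O(K'r^d)$ by \eqref{ball}.

If $b_j\le\nu$, then $\kappa_j/u_j\ll\varphi(r)$ by \eqref{kappa}. Since the $A_j'$ are disjoint, these indices contribute $O(f(r))$ in total.

Among the indices with $a_j\le\nu<b_j$, at most one has $V\cap A_j\ne\emptyset$. This follows from Lemma \ref{Aj}(c), because $B_{a_j-2}$ has radius at least $2r$. For that index, \eqref{ball}, Lemma \ref{prod} and \eqref{kappa} give
\[
\frac{\kappa_j}{u_j}\,\mu(V\cap A_j')\ll\frac{\kappa_j}{u_j}\,r^du[\nu+1,b_j]\ll\frac{\kappa_jr^d}{u[a_j,\nu]}\ll f(r).\qedhere
\]
\end{proof}

Fix $\gamma>0$ and let $\sigma_0=\mu$. We construct simple measures $\sigma_l$ such that
\[
\operatorname{supp}\sigma_l\subseteq\operatorname{supp}\sigma_{l-1}\cap\bigcup_{j\ge l}U[a_j,b_j],\qquad\sigma_l(V)\le\sigma_{l-1}(V)+2^{-l}\gamma f(r)
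\]
for all balls $V$ of radius $r\le r_0$.

Let $\Omega$ be an upper bound for the density of $\sigma_{l-1}$. For small $\rho$, refine its grid into boxes $Q$ with sides between $\rho/2$ and $\rho$. Put $\sigma_l=\sum_Q\sigma_{l-1}(Q)\sigma_Q$, where $\sigma_Q$ is given by Lemma \ref{local} with $J=l$. If $r\ge\rho$, then, since each box keeps its mass,
\[
\sigma_l(V)\le\sigma_{l-1}(V)+O(\Omega\rho r^{d-1}),\qquad\text{and}\qquad\rho r^{d-1}\le\max\big(\sqrt\rho,\,1/\varphi(\sqrt\rho)\big)f(r).
\]
If $r<\rho$, then $V$ meets $O(1)$ boxes, so $\sigma_l(V)\ll\Omega\,(1/\varphi(\rho)+1/K)f(r)$. The required inequality thus holds for $\rho$ small and $K$ large.

A weak limit point $\sigma$ of $(\sigma_l)$ is a probability measure supported in $E(\psi,g)$. For open balls $V$ of sufficiently small radius $r$ it satisfies $\sigma(V)\le(2r)^d+\gamma f(r)\le2\gamma f(r)$. As $f(2r)\le2^df(r)$, the mass distribution principle gives $\cH^f(E(\psi,g))\gg1/\gamma$. Since $\gamma$ was arbitrary, $\cH^f(E(\psi,g))=\infty$. Theorem \ref{main} is proved. \qed

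\section{Irrational Rotations}\label{sec-rot}

We now take $d=m=1$, $\Theta=\theta$ and $\cN=\N$, and $h,H,h^*,H^*$ are again as in the introduction. We use the standard facts
\[
q_{k+1}<1/\delta_k<q_{k+1}+q_k,\qquad q_{k+2}\ge2q_k,\qquad\delta_{k+2}\le\delta_k/2\qquad(k\ge1),
\]
and $\|n\theta\|\ge\delta_k$ for $0<n<q_{k+1}$.

\subsection{Evaluation of $u(M,N)$.}

\begin{proposition}\label{eval}
There is an absolute constant $\varepsilon_1>0$ with the following property. Let $0<\varepsilon\le\varepsilon_1$ and $k_0\ge4$, and suppose that $nh(n)\le\varepsilon$ for all $n\ge q_{k_0}-1$. Then $D(t,\psi(t))\ge1/\varepsilon_0$ for $t\ge q_{k_0}$. Moreover, for $q_{k_0}\le M\le N$ and with absolute implied constants,
\begin{gather}
1+\log\frac1{u(M,N)}\asymp1+H(N)-H(M)\asymp1+H^*(N)-H^*(M),\label{ev1}\\
\log\frac1{u(M,N)}=H^*(N)-H^*(M)+O\big(1+\varepsilon^{1/3}(H(N)-H(M))\big).\label{ev2}
\end{gather}
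\end{proposition}

\begin{proof}
Let $k\ge k_0$. Since $(q_k-1)\delta_{k-1}\ge1/4>\varepsilon$, we have
\begin{equation}\label{psiq}
\psi(q_k)\le\psi(q_k-1)=h(q_k-1)<\delta_{k-1},\qquad q_k\psi(q_k)\le2\varepsilon.
\end{equation}
Let $q_k\le t<q_{k+1}$. The points $n\theta$ with $1\le n\le t$ are $\delta_k$-separated, and $n\theta$ is at distance $\delta_k$ from $(n-q_k)\theta$. As in \cite{FK}, this gives
\begin{equation}\label{Gt}
th(t)\le\mu(G(t,\psi(t)))\le2th(t)+2q_k\psi(t)\le6\varepsilon.
\end{equation}
By Lemma \ref{count}(b), $D(t,\psi(t))\gg1/\varepsilon$. So Section \ref{sec-main} applies with $N_0=M$, $\Lambda\asymp\varepsilon^{-1/2}$ and $\eta\ll\varepsilon\log(1/\varepsilon)$.

Let $\Sigma_k$ be the sum of $h(n)$ over $\frac12\max(M,q_k)\le n\le\min(N,q_{k+1})$. These ranges have bounded overlap, and $h(n)\le1/n$. Hence
\begin{equation}\label{Sigma}
\sum_k\Sigma_k\ll1+H(N)-H(M).
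\end{equation}

\emph{Step 1: comparison of $S$ and $H$.} Take a sparse sequence in $(M,N]$ and consider its terms $t_i$ in $[q_k,q_{k+1})$. Since $t_ih(t_i)\le2\sum_{t_i/2<n\le t_i}h(n)$, we have $\sum t_ih(t_i)\le2\Sigma_k$. By \eqref{psiq} we also have $\sum q_k\psi(t_i)\le2q_kh(q_k-1)$. This is $O(\Sigma_k)$ if $q_k>M$, and it is $O(1)$ for the one remaining value of $k$. Now \eqref{Gt} and \eqref{Sigma} give $S((M,N])\ll1+H(N)-H(M)$.

Conversely, $H(N)-H(M)\ll1+\sum th(t)$, where $t$ runs over the powers of $2$ in $(M,N]$. Group these $t$ according to the integer $l$ with $2^{-l-1}<\psi(t)\le2^{-l}$. Within a group, the terms with $h(t)=\psi(t)$ sum to at most four times the last of them. The other terms satisfy $\delta_k<\psi(t)<\delta_{k-1}$ by \eqref{psiq}. This allows only $O(1)$ values of $k$, and for each $k$ the terms $t\delta_k$ grow geometrically. So the sum over a group is at most a constant times its largest term. The values of $t$ giving these largest terms form a sparse sequence for even $l$, and another for odd $l$. By \eqref{Gt},
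\begin{equation}\label{HS}
H(N)-H(M)\ll1+S((M,N]).
\end{equation}
Together with \eqref{clockS}, this proves the first comparison in \eqref{ev1}.

\emph{Step 2: the main term.} Let $n\in J_\nu$ with $\nu\ge1$. Put $\tilde\psi(j)=\psi(\max(j,N_{\nu-1}))$, $I_j=B(j\theta,\tilde\psi(j))$ and
\[
y(n)=\mu\Big(I_n\setminus\bigcup_{1\le j<n}I_j\Big).
\]
Then $\mu(Y_\nu)=\sum_{n\in J_\nu}y(n)$. By \eqref{asym}, Lemma \ref{compare} and Step 1,
\[
\log\frac1{u(M,N)}=\sum_{N_1\le n\le N}y(n)+O\big(1+\varepsilon^{1/2}(H(N)-H(M))\big).
\]
Both $y(n)$ and $h^*(n)$ are at most $2h(n)$ unless $n$ is some $q_k$. The terms with $n=q_k$ contribute $O(1)$ by \eqref{psiq}. The sum of $h^*(n)$ over $J_0$ is $O(1)$ by \eqref{HS} and Lemma \ref{block}. So for \eqref{ev2} it suffices to prove that, for each $k$,
\begin{equation}\label{bad}
\sum h(n)\ll\varepsilon^{1/3}\Sigma_k,
\end{equation}
where the sum is over $N_1\le n\le N$ with $q_k<n<q_{k+1}$ and $y(n)\ne h^*(n)$.

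The centres of the arcs $I_{n-iq_k}$ lie on one side of $n\theta$, at distances $i\delta_k\le1/q_k$. Their radii are at least $\psi(n)$ and at most $\varepsilon$. Hence $I_{n-iq_k}$ covers $I_n$ except for an end segment of length
\[
\min\big(2\psi(n),\,(i\delta_k+\psi(n)-\tilde\psi(n-iq_k))^+\big),
\]
always at the same end. Let $\gamma=\varepsilon^{1/2}$. It follows that $y(n)=h^*(n)$ unless one of the following holds:
\begin{itemize}
\item[(A)] $n\equiv j\pmod{q_k}$ for some $1\le j<N_{\nu-1}$;
\item[(B)] $n\delta_k\le1-\gamma$, and $I_n$ meets some $I_j$ with $j<n$ and $j\not\equiv n\pmod{q_k}$;
\item[(C)] $n\delta_k>1-\gamma$.
\end{itemize}

By its definition, $N_\nu=1+\lfloor1/\delta_l\rfloor$, where $l$ is the largest index with $q_l\le1/r_{\nu-1}$. So $q_{l+1}<N_\nu\le2q_{l+1}$. As $N_\nu\le n<q_{k+1}$, we get $N_\nu\le2q_k$. By \eqref{lac}, at most two values of $\nu$ occur for a given $k$. Also, (A) involves at most $2q_k/\Lambda$ residue classes modulo $q_k$ for each of them.

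In case (B) we have
\[
2\tilde\psi(j)>\|(n-j)\theta\|\ge\frac{1-n\delta_k}{q_k}\ge\frac\gamma{q_k}.
\]
So the arc of length $1/q_k$ centred at $np_k/q_k$ lies in $B(j\theta,5\tilde\psi(j)/\gamma)$. The arcs $I_j$ with $j<N_{\nu+1}$ have union $W_{\nu-1}\cup W_\nu$. By \eqref{dil}, case (B) therefore involves $O(\eta q_k/\gamma)$ residue classes.

Thus (A) and (B) involve $O(\varepsilon^{1/3}q_k)$ classes in all. Since $h(n)\le\frac2{q_k}\sum_{n-q_k/2<j\le n}h(j)$, each class contributes at most $2\Sigma_k/q_k$ to \eqref{bad}.

In case (C) we have $(1-\gamma)q_{k+1}<n<q_{k+1}$. There are at most $\gamma q_{k+1}$ such $n$, and each has $h(n)\le2\Sigma_k/n\ll\Sigma_k/q_{k+1}$.

This proves \eqref{bad}, and hence \eqref{ev2}. For small $\varepsilon_1$, the second comparison in \eqref{ev1} follows from the first and \eqref{ev2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-circle}.}
By Proposition \ref{eval}, the hypothesis of Theorem \ref{main} holds and $H$ satisfies \eqref{clock}. So we may use $H$ in place of $S$, as explained in Section \ref{sec-conv}. For $f(r)=r$ the minimum in \eqref{series} equals $u(N,g(N))$. This gives the criterion \eqref{crit1}.

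Now suppose that $H(N)\to\infty$ and $nh(n)=O((\log H(n))^{-3})$. If $q_k\le N<q_{k+1}$, then $H(N)-H(q_k-1)\le1$. So for large $N$, Proposition \ref{eval} applies to the window $(N,g(N)]$ with $\varepsilon=O((\log H(N))^{-3})$.

Let $C$ be a large constant. If $H(g(N))-H(N)\le C\log H(N)$, then by \eqref{ev2} the $N$-th terms of the second series in \eqref{crit1} and of \eqref{crit2} are comparable. For all other $N$, \eqref{ev1} shows that both terms are $O(h(N)/H(N)^2)$, which is summable. So the two series converge together. \qed

\subsection{Proof of Theorem \ref{thm-gaps}.}
Let $\psi$ be arbitrary. The sequence $\min(\psi(n),\varepsilon_1/n)$ satisfies the hypothesis of Proposition \ref{eval} with $k_0=4$. Its Fuchs--Kim summand is $\min(h(n),\varepsilon_1/n)\ge\varepsilon_1h(n)$. Lowering $\psi$ enlarges $F(M,N)$, and $H(q_4)\le5$. Hence there is an absolute constant $c>0$ such that, for all $\theta$ and $\psi$,
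\[
u(M,N)\ll\exp\big(-c(H(N)-H(M))\big)\qquad(1\le M\le N).
\]
So the set of $s$ having no solution $n$ with $i<H(n)\le i+(2/c)\log i$ has measure $O(i^{-2})$. The first assertion follows from the Borel--Cantelli lemma.

Now let $nh(n)\to0$. Then $h^*(n)\to0$, and $H^*(N)\to\infty$ by \eqref{ev1}. For $\lambda>0$ let $g(N)$ be the least $N'\ge N$ with
\[
H^*(N')\ge H^*(N)+\lambda\log H(N).
\]
This function is non-decreasing, and Proposition \ref{eval} gives $u(N,g(N))=H(N)^{-\lambda+o(1)}$. Thus the second series in \eqref{crit1} converges for $\lambda>1$ and diverges for $\lambda<1$. When there are infinitely many solutions, \eqref{loc} is equivalent to $n_{j+1}\le g(n_j)$ for all large $j$. The second assertion now follows from Theorem \ref{thm-circle} on letting $\lambda\to1$ from both sides through rational values. \qed

\section{Two Examples}\label{sec-ex}

We first make the criterion explicit in the setting of Kurzweil's original theorem.

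\begin{proposition}
Let $\theta$ be badly approximable, let $\alpha>0$, and let $\psi(n)=\alpha/(n\log n)$ for $n\ge2$. Let $g(N)=\lfloor N^{\lambda(N)}\rfloor$, where $\lambda\ge1$ is non-decreasing. Let $f(r)=r(\log1/r)^\beta$ for small $r$, where $0\le\beta<2\alpha$. Then $\cH^f(E(\psi,g))$ is zero or equal to $\cH^f(X)$ according as
\[
\sum_{N\ge2}\frac{(\log N)^{\beta-1}}{N\,\lambda(N)^{2\alpha-\beta}}
\]
converges or diverges.
\end{proposition}

\begin{proof}
Here constants may depend on $\theta,\alpha,\beta$. For large $k$ and $q_k\le n<q_{k+1}$ we have $\psi(n)<\delta_k/2$, so $h(n)=\psi(n)$. Moreover, $h^*(n)=2\psi(n)$ unless $\psi(n-iq_k)>\delta_k/2$ for some $i$. The latter forces $n-iq_k\ll q_k/\log q_k$, and the sum of $\psi(n)$ over these $n$ is $O((\log q_k)^{-2})$. Hence $H^*(N)=2\alpha\log\log N+O(1)$.

For any fixed $C$, formula \eqref{ev2} now gives
\[
u(N,t)\asymp\Big(\frac{\log N}{\log t}\Big)^{2\alpha}\qquad\text{for }\log N\le\log t\le(\log N)^{C+1}.
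\]
So if $\lambda(N)\le(\log N)^C$, the minimum in \eqref{series} is of order $(\log N)^\beta\lambda(N)^{\beta-2\alpha}$. For the other $N$, both of these quantities are $O((\log N)^{-1})$ when $C$ is large, and such $N$ do not affect convergence. Apply Theorem \ref{main} with $H$ in place of $S$.
\end{proof}

For instance, let $\alpha=1/2$ and $\beta=0$. For every $\delta>0$ and almost all $s$, the inequality $\|n\theta-s\|<1/(2n\log n)$ has a solution with $N<n\le N^{(\log\log N)^{1+\delta}}$ for all large $N$. For $\delta=0$ this is true for almost no $s$.

Finally, we show that the smallness hypothesis in Theorems \ref{thm-circle} and \ref{main} cannot be removed, whatever series is used as a criterion.

\begin{proposition}\label{counter}
Let $\theta=(\sqrt5-1)/2$. There are $\psi$ and $g$ with $\psi(n)\asymp1/n$ and $g(N)\ge2N$ such that $0<\mu(E(\psi,g))\le1/2$.
\end{proposition}

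\begin{proof}
By the three-distance theorem, any $q_{k+1}$ consecutive multiples of $\theta$ cut the circle into arcs of lengths $\delta_k$ and $\delta_k+\delta_{k+1}<1.7\,\delta_k$. So the balls of radius $0.9\,\delta_k$ around them cover the circle. If one ball is omitted, an arc of length $0.2\,\delta_k$ is left uncovered.

Let $L_j=q_{10j+1}$ and $\rho_j=0.9\,\delta_{10j}$. For $j\ge1$ put $\psi(n)=\rho_j$ when $2L_{j-1}<n\le2L_j$, and let $\psi(1)=\psi(2)=\rho_1$. For $L_{j-1}\le N<L_j$ put
\[
g(N)=\begin{cases}N+L_j-1&\text{if the fractional part $\{N\theta\}$ is less than $1/2$},\\ N+L_j&\text{otherwise.}\end{cases}
\]
Then $\psi(n)\asymp1/n$, the function $g$ is non-decreasing, and $g(N)\ge2N$.

In the second case $F(N,g(N))$ is empty. In the first case it lies in $B(N\theta,\rho_j)$, because adding this ball completes a cover. Hence $E(\psi,g)\subseteq[0,1/2]$.

On the other hand, let $2L_{j-1}\le N<L_j$ and $\{N\theta\}<1/2$. Then $F(N,g(N))$ contains $N\theta+I$, where $I$ is an arc of length $0.2\,\delta_{10j}$ depending only on $j$. These translates are disjoint, and by equidistribution there are $\gg L_j$ of them. Their union therefore has measure $\gg L_j\delta_{10j}\gg1$ for all large $j$. It follows that $\mu(E(\psi,g))>0$.
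\end{proof}

\end{document}
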